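\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[theorem]
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Lap}{\mathrm{Lap}}

\begin{document}

\title{Private Release of Distance Queries via a Fourier Series and a Median}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distance query names a point of a metric space and asks for its average distance to the points of a private database. Huang and Roth showed that such queries can be answered efficiently under differential privacy. We give short proofs of their theorems. For the $\ell_1$ metric, we truncate the Fourier series of $|t|$ and apply the Laplace mechanism once. This proves their interactive and offline bounds, for both pure and approximate privacy, and needs neither their learning algorithm nor the binary trees of later proofs. For an arbitrary metric, we release one approximate median and its cost, and apply the triangle inequality. This replaces their variant of Bourgain's embedding, and lowers the approximation factor for $k$ queries from $O(\log k)$ to $3$.
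\end{abstract}

\section{Introduction}

Suppose that a hospital keeps the records of patients who responded well to a treatment, and that doctors elsewhere want to know how closely their own patients resemble this group. A natural score is the average distance from a new record to the stored ones. The hospital would like to supply this score to anyone who asks. It also has to protect its patients, so the answers should be \emph{differentially private}: taken together, they should depend very little on any one stored record.

These \emph{distance queries} are linear queries. General mechanisms answer very many linear queries, but take time exponential in the dimension of the data \cite{HR10}, and under cryptographic assumptions no efficient mechanism works in that generality \cite{Ull13}. Huang and Roth \cite{HR14} showed that distance queries escape this barrier. Their central theorem concerns $n$ points in an $\ell$-dimensional $\ell_1$ space of diameter $1$. It gives interactive mechanisms that spend $O(\ell n)$ time per query and, with probability $1-\beta$, answer $k$ queries with error
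\begin{equation}\label{eq:HR}
O\left(\frac{\ell^{9/5}\log^{4/5}(4/\delta)\log^{4/5}(k/\beta)}{(n\eps)^{4/5}}\right)
\qquad\text{and}\qquad
O\left(\frac{\ell^{7/3}\log^{2/3}(k/\beta)}{(n\eps)^{2/3}}\right)
\end{equation}
under $(\eps,\delta)$-differential privacy and $\eps$-differential privacy, respectively. From it they derive an offline version, a Euclidean version, and an $O(\log k)$-approximation for arbitrary metrics.

In this paper we prove all of these results by elementary means. A single $\eps$-differentially private mechanism meets both bounds in \eqref{eq:HR}, with no dependence on $k$ or $\delta$. The result for arbitrary metrics has a separate proof of a few lines.

\subsection{Our Techniques}

The Fourier coefficients of $|t|$ decay like $1/j^2$. Expanding $|x_i-y_i|$ in each coordinate therefore expresses $\|x-y\|_1$ through an inner product between sines and cosines of $x$ and sines and cosines of $y$. We split each $1/j^2$ evenly, giving one factor $1/j$ to the data point and one to the query point. The mechanism releases the mean of the data vectors with Laplace noise. If we keep $m$ frequencies, the first factor makes the sensitivity a harmonic sum, of order $\log m$. The second factor makes the total weight that a query puts on the noise the same harmonic sum. Truncation costs only $O(1/m)$ per coordinate, so we can afford to take $m$ large.

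For an arbitrary metric, let $c$ be the query point with the smallest answer. Routing every path through $c$ increases the answer to any query by a factor of at most $3$. So it is enough to release an approximate choice of $c$ and one number.

\subsection{Related Work}

The proof in \cite{HR14} designs a mistake-bounded learner for convex functions, makes it tolerate noise, and feeds it to the iterative database construction framework of \cite{GRU12}. For general metrics it adds a data-oblivious variant of Bourgain's embedding.

The simplest earlier proofs that we know for $\ell_1$ use binary trees. Backurs et al.~\cite{BLMST24} combine noisy interval counts over geometrically growing intervals, at the price of a small multiplicative error. Liu et al.~\cite{LHRSL24} remove that error by storing a noisy count and a noisy sum at every node, and combining the nodes along the search path of the query. They bound the expected error of a fixed query by $O(\ell^{3/2}\log^{3/2}n/(n\eps))$. A rate close to $1/n$ is thus already known, and for a single query their running time and dependence on $\ell$ are better than ours. Our gain is in the proof. We maintain no tree and do not decompose queries into intervals. One random variable bounds the noise in every answer, so accuracy on all queries needs no union bound. One could also treat each coordinate with a mechanism that is accurate in Wasserstein distance \cite{BSV24,MMRS24}, but this invokes a harder theorem.

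The ingredients of our mechanism are familiar. Releasing a noisy mean of features and answering by an inner product is the idea of the matrix mechanism \cite{LHRMM10}, and Wagner, Naamad and Mishra \cite{WNM23} use it for kernel sums. Wang et al.~\cite{WJF16} add Laplace noise to trigonometric moments to answer smooth queries. Closest to our mechanism is that of Musco et al.~\cite{MMRS24}, who add Gaussian noise to Chebyshev moments and let higher moments be noisier. They handle all Lipschitz queries on an interval, using Jackson's theorem and a regression step. Weighted Fourier coefficients also appear in the work of Lebeda, Nikolov and Tang on marginals \cite{LNT25}. What we add is the observation that, for distance queries, one explicit series suffices and gives pure privacy.

For general metrics, Gupta et al.~\cite{GLMRT10} use the exponential mechanism to find private medians. Estimating average distances through a central point is a standard device outside privacy; see, e.g., \cite{CCK15}. We have not seen the two combined to release distance queries.

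\section{Preliminaries}

\subsection{Model}

A database $\calD\in\calX^n$ is a list of $n$ points of a public metric space $(\calX,d)$. The answer to a query $y\in\calX$ is
\[
F(y)=\frac1n\sum_{x\in\calD}d(x,y).
\]

\paragraph{Query Release Mechanisms}
An \emph{interactive} mechanism receives queries one at a time and answers each before seeing the next. An \emph{offline} mechanism publishes a synopsis, which defines an estimate $\hat F(y)$ for every query $y$. An offline mechanism can be used interactively, by building the synopsis when the first query arrives. All of our mechanisms are of this kind.

In running times, real arithmetic, elementary functions and noise samples have unit cost, and we assume the usual range $\eps\le1$. The privacy and error bounds hold for every $\eps>0$. Throughout, $0<\beta\le1/2$.

\subsection{Differential Privacy}

Two databases are \emph{adjacent} if one is obtained from the other by replacing a single point.

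\begin{definition}[Differential Privacy \cite{DMNS06}]
A mechanism $M$ is \emph{$(\eps,\delta)$-differentially private} if $\Pr[M(\calD)\in S]\le e^{\eps}\Pr[M(\calD')\in S]+\delta$ for all adjacent $\calD,\calD'$ and all events $S$. The case $\delta=0$, which implies all others, is called \emph{$\eps$-differential privacy}.
\end{definition}

The \emph{sensitivity} of a vector-valued function of the database is the largest $\ell_1$ distance between its values on adjacent databases. Let $\Lap(\lambda)$ be the distribution with density $e^{-|z|/\lambda}/(2\lambda)$. We use the following textbook facts \cite{DR14}.
\begin{itemize}
\item \emph{Laplace mechanism} \cite{DMNS06}. Adding independent $\Lap(\Delta/\eps)$ noise to each coordinate of a function of sensitivity at most $\Delta$ is $\eps$-differentially private.
\item \emph{Exponential mechanism} \cite{MT07}. If every candidate $c$ in a public finite set has a cost $q(c)$ of sensitivity at most $\Delta$, then drawing $c$ with probability proportional to $e^{-\eps q(c)/(2\Delta)}$ is $\eps$-differentially private.
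\item Post-processing preserves privacy, and the parameters $\eps$ of mechanisms run in sequence add up.
\end{itemize}
Only the Laplace mechanism and post-processing are needed in Section~\ref{sec:l1}.

\begin{definition}[Accuracy]
A mechanism is \emph{$(\alpha,\beta)$-accurate} if, for every database, with probability at least $1-\beta$ we have $|\hat F(y)-F(y)|\le\alpha$ for all $y\in\calX$ simultaneously.
\end{definition}

This guarantee covers any number of queries, even adaptively chosen ones.

\section{Releasing $\ell_1$-Distance Queries}\label{sec:l1}

In this section $\calX=[0,1]^\ell$ and $d(x,y)=\|x-y\|_1$. This includes the setting of \cite{HR14}, where $\calX$ is a subset of the cube of diameter $1$. We state the bounds in terms of
\[
\gamma=\min\left\{1,\ \frac{\ell\ln(2/\beta)}{n\eps}\right\}.
\]

\begin{theorem}\label{thm:interactive}
There is an interactive $\eps$-differentially private mechanism for $\ell_1$ distance queries that is $(\alpha,\beta)$-accurate with
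\[
\alpha=O\big(\ell\gamma^{4/5}\big).
\]
It spends $O(\ell n)$ time on each query, including the first.
\end{theorem}

In the offline setting we allow more time for the synopsis and obtain a smaller error.

\begin{theorem}\label{thm:offline}
There is an offline $\eps$-differentially private mechanism for $\ell_1$ distance queries that is $(\alpha,\beta)$-accurate with
\[
\alpha=O\big(\ell\gamma\log^2(2/\gamma)\big).
\]
It builds its synopsis in time $O(\ell n^2)$, and the synopsis answers a query in time $O(\ell n)$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1 and 2 of \cite{HR14}. Since $\gamma\le1$, we have $\gamma\log^2(2/\gamma)=O(\gamma^{4/5})$ and $\gamma^{4/5}\le\gamma^{2/3}$. So in both theorems the error is at most a constant times each of
\[
\frac{\ell^{9/5}\log^{4/5}(1/\beta)}{(n\eps)^{4/5}}
\qquad\text{and}\qquad
\frac{\ell^{5/3}\log^{2/3}(1/\beta)}{(n\eps)^{2/3}}.
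\]
This gives \eqref{eq:HR} for every $k$ and $\delta$. The offline bounds of \cite{HR14} are \eqref{eq:HR} with $k=n\ell$, and they allow time $O(\ell^3n^2/\alpha)$, where one may take $\alpha\le1$ because the diameter is $1$.
\end{remark}

\paragraph{Proof Overview}
Section~\ref{sec:series} approximates the distance by an inner product, using $m$ frequencies. Section~\ref{sec:mechanism} adds noise and bounds the error for every $m$. Section~\ref{sec:proofs} chooses $m$.

\subsection{Representing $\ell_1$ Distances as Inner Products}\label{sec:series}

Fix an integer $m\ge1$. For $x\in[0,1]^\ell$, let $\phi(x)\in\R^{2\ell m}$ have the coordinates
\[
\frac{\cos(\pi jx_i)}{j}\quad\text{and}\quad\frac{\sin(\pi jx_i)}{j},
\qquad 1\le i\le\ell,\quad j=1,3,\dots,2m-1.
\]
Give a coordinate $s$ of frequency $j$ the weight $w_s=1/j$. Then
\begin{equation}\label{eq:weights}
|\phi_s(x)|\le w_s\ \text{ for all }x,
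\qquad\text{and}\qquad
W:=\sum_s w_s\le 2\ell\ln(em).
\end{equation}

\begin{lemma}\label{lem:series}
For all $x,y\in[0,1]^\ell$, the number $\frac\ell2-\frac4{\pi^2}\langle\phi(x),\phi(y)\rangle$ is within $\frac{\ell}{\pi^2m}$ of $\|x-y\|_1$.
\end{lemma}

\begin{proof}
The classical Fourier series of the triangle wave is
\[
|t|=\frac12-\frac4{\pi^2}\sum_{j=1,3,5,\dots}\frac{\cos(\pi jt)}{j^2},\qquad -1\le t\le1.
\]
Dropping the terms with $j>2m$ changes the right side by at most $\frac4{\pi^2}\sum_{r\ge m}\frac1{4r(r+1)}=\frac1{\pi^2m}$. Put $t=x_i-y_i$, use $\cos(a-b)=\cos a\cos b+\sin a\sin b$, and sum over $i$.
\end{proof}

\subsection{Query Release from a Noisy Mean}\label{sec:mechanism}

The mechanism is shown in Figure~\ref{fig:l1}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{.95\textwidth}
{\bf Releasing $\ell_1$ distance queries with $m$ frequencies}

\medskip
{\bf Synopsis:} Publish $v=\frac1n\sum_{x\in\calD}\phi(x)+Z$, where the coordinates of $Z$ are independent $\Lap(\lambda)$ variables and $\lambda=\frac{2W}{n\eps}$.

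\medskip
{\bf Answer to $y$:} Return $\hat F(y)=\frac\ell2-\frac4{\pi^2}\langle v,\phi(y)\rangle$.
\end{minipage}}
\caption{The mechanism behind Theorems~\ref{thm:interactive} and~\ref{thm:offline}.}\label{fig:l1}
\end{figure}

\begin{lemma}\label{lem:main}
The mechanism in Figure~\ref{fig:l1} is $\eps$-differentially private, and it is $(\alpha,\beta)$-accurate with
\[
\alpha=\frac{\ell}{\pi^2m}+\frac{7\ell^2\ln^2(em)\ln(2/\beta)}{n\eps}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:weights}, the mean of $\phi$ over $\calD$ has sensitivity at most $2W/n$. So $v$ is an output of the Laplace mechanism, and the answers are post-processing of $v$.

Average Lemma~\ref{lem:series} over $x\in\calD$ and apply \eqref{eq:weights} to $\phi(y)$. This shows that, for every $y$,
\[
|\hat F(y)-F(y)|\le\frac{\ell}{\pi^2m}+\frac4{\pi^2}N,
\qquad\text{where } N=\sum_s w_s|Z_s|.
\]
Note that $N$ does not depend on $y$. By convexity of the exponential,
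\[
\E\, e^{N/(2\lambda W)}\le\sum_s\frac{w_s}{W}\,\E\, e^{|Z_s|/(2\lambda)}=2.
\]
By Markov's inequality, $N\le2\lambda W\ln(2/\beta)$ with probability at least $1-\beta$. Finally, $2\lambda W=4W^2/(n\eps)\le16\ell^2\ln^2(em)/(n\eps)$, and $64/\pi^2<7$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:interactive} and Theorem~\ref{thm:offline}}\label{sec:proofs}

If $\gamma=1$, answering $0$ to every query proves both theorems. So let $\gamma<1$. Then Lemma~\ref{lem:main} gives error at most $\ell/m+7\ell\gamma\ln^2(em)$, and $\eps\le1$ implies $1/\gamma\le n$. Given $v$, a query takes time $O(\ell m)$.

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
Take $m=\lceil1/\gamma\rceil\le n$. The error is $O(\ell\gamma\log^2(2/\gamma))$, and computing $v$ from its definition takes time $O(\ell nm)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interactive}]
Let $m$ be the power of two in $[\gamma^{-4/5},2\gamma^{-4/5})$. The error is $O(\ell\gamma^{4/5})$, since $\gamma^{1/5}\ln^2(2e/\gamma)$ is bounded on $(0,1]$, and $m\le2n^{4/5}$.

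It remains to fit the computation of $v$ into the time allowed for the first query. Before running the mechanism, round every coordinate of every data point to the nearest multiple of $1/m$. This preserves adjacency and changes $F$ by at most $\ell/m=O(\ell\gamma^{4/5})$. For each $i$, let $h_r$ count the data points with $x_i=r/m$. The sums that we need, $\sum_r h_r\cos(\pi jr/m)$ and $\sum_r h_r\sin(\pi jr/m)$ for $j<2m$, form the discrete Fourier transform of $h$, padded with zeros to length $2m$. The fast Fourier transform thus yields $v$ in time $O(\ell(n+m\log m))=O(\ell n)$.
\end{proof}

\section{Releasing Distance Queries in Other Metrics}

\subsection{Releasing Euclidean Distances via a Random Projection}

For Euclidean distance we keep the reduction of \cite{HR14}. It rests on the following standard embedding.

\begin{lemma}[\cite{FLM77}; see \cite{Mat13} for the Gaussian form]\label{lem:embed}
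For $0<a\le1/2$ there is $p=O((\ell\log(1/a)+\log(1/\beta))/a^2)$ such that a suitably scaled $p\times\ell$ matrix $A$ of independent Gaussians satisfies, with probability at least $1-\beta$,
\[
(1-a)\|z\|_2\le\|Az\|_1\le\|z\|_2\qquad\text{for all }z\in\R^\ell.
\]
\end{lemma}

\begin{corollary}
Let $\calX\subset\R^\ell$ have Euclidean diameter at most $1$. There is a polynomial-time $\eps$-differentially private mechanism for Euclidean distance queries, usable offline or interactively, that is $(\alpha,\beta)$-accurate with $\alpha=\tilde O\big((\ell^2/(n\eps))^{1/5}\big)$. Here $\tilde O$ hides factors polylogarithmic in $\ell$, $n\eps$ and $1/\beta$.
\end{corollary}

\begin{proof}
Let $a=(\ell^2/(n\eps))^{1/5}$. If $a>1/2$, answer $0$. Otherwise draw $A$ as in Lemma~\ref{lem:embed}, fix a public point $x_0\in\calX$, and let $\psi(x)$ be $(\mathbf 1+A(x-x_0))/2$ with each coordinate clipped to $[0,1]$. Apply Theorem~\ref{thm:offline} to $\psi(\calD)$, and answer $y$ with twice the answer to $\psi(y)$. Use failure probability $\beta/2$ in both steps.

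The map $\psi$ is independent of the data, so the mechanism is private. When the embedding succeeds, no clipping occurs and $2\|\psi(x)-\psi(y)\|_1$ is within $a$ of $\|x-y\|_2$ for all $x,y\in\calX$. As $p=\tilde O(\ell/a^2)$, the total error is $a+\tilde O(p^2/(n\eps))=\tilde O(a)$.
\end{proof}

The Euclidean bounds in \cite{HR14} are $\tilde O((\ell^{9/4}/(n\eps))^{4/23})$ and $\tilde O((\ell^{7/2}/(n\eps))^{2/17})$. The corollary implies both, since an error of $1$ is trivial and $1/5>4/23>2/17$.

\subsection{Releasing Distances in a General Metric via a Median}

Now let $(\calX,d)$ be any metric space of diameter at most $1$. As in \cite{HR14}, a set $\calQ\subseteq\calX$ of $k$ queries is given in advance. The mechanism, shown in Figure~\ref{fig:median}, does not use Section~\ref{sec:l1} or any embedding.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{.95\textwidth}
{\bf Releasing distance queries through one center}

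\medskip
{\bf Synopsis:} Draw $c\in\calQ$ with probability proportional to $e^{-n\eps F(c)/4}$. Publish $c$ and $f=F(c)+Z$, where $Z\sim\Lap(\frac2{n\eps})$.

\medskip
{\bf Answer to $y$:} Return $\hat F(y)=\frac13\big(f+d(c,y)\big)$.
\end{minipage}}
\caption{A mechanism for an arbitrary metric.}\label{fig:median}
\end{figure}

\begin{theorem}\label{thm:general}
The mechanism in Figure~\ref{fig:median} is $\eps$-differentially private. It uses $O(nk)$ operations and distance evaluations, and with probability at least $1-\beta$, every $y\in\calQ$ satisfies
\[
\frac13F(y)-\alpha\le\hat F(y)\le F(y)+\alpha,
\qquad\text{where }\alpha=\frac{4\ln(2k/\beta)}{n\eps}.
\]
\end{theorem}

\begin{proof}
Each value of $F$ has sensitivity at most $1/n$. So the synopsis consists of the exponential mechanism followed by the Laplace mechanism, each with parameter $\eps/2$. The running time is dominated by computing $F$ on $\calQ$.

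A point whose value of $F$ exceeds the minimum over $\calQ$ by more than $\alpha$ is drawn with probability at most $e^{-n\eps\alpha/4}=\beta/(2k)$. Also $\Pr[|Z|>\alpha]=e^{-n\eps\alpha/2}\le\beta/2$. Hence, with probability at least $1-\beta$, we have $|Z|\le\alpha$ and $F(c)\le F(y)+\alpha$ for all $y\in\calQ$.

Averaging the triangle inequalities $d(x,y)\le d(x,c)+d(c,y)$ and $d(c,y)\le d(x,c)+d(x,y)$ over $x\in\calD$ now gives
\[
F(y)\le F(c)+d(c,y)\le2F(c)+F(y)\le3F(y)+2\alpha.
\]
Add $Z$ to $F(c)+d(c,y)$ and divide by $3$.
\end{proof}

\begin{remark}
The corresponding theorem of \cite{HR14} has $\Omega(1/\log k)$ in place of $1/3$. Its additive error is $\tilde O((n\eps)^{-4/5})$ for approximate privacy and $\tilde O((n\eps)^{-2/3})$ for pure privacy, where $\tilde O$ also hides factors of $\log k$. Theorem~\ref{thm:general} implies both versions, which are trivial unless $n\eps\ge1$.
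\end{remark}

\section{Conclusions}

The theorems of Huang and Roth on $\ell_1$ and on general metrics follow from two elementary facts: the Fourier coefficients of $|t|$ decay quadratically, and a median determines every average distance up to a factor of $3$. Each fact reduces the problem to one or two uses of a basic private mechanism.

Huang and Roth also conjectured that all convex Lipschitz queries on $[0,1]^\ell$ can be released efficiently. Our argument does not address that conjecture, because it relies on the $\ell_1$ distance being a sum of one-dimensional terms.

\end{document}
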